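\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bbm}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\ensuremath{\hfill\Box}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{A two-point Wick theorem for matrix product states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wick's theorem for matrix product states recovers a generic translation invariant state, on a lattice or in the continuum, from its two- and three-point functions. We prove that the three-point functions are redundant. For every bond dimension $d\ge4$ and every local dimension $q\ge2$, a generic matrix product state is uniquely determined, among all such states of bond dimension at most $d$, by its two-site reduced density matrices at distances up to $2d^2$. A generic continuous matrix product state is likewise determined by the two-point functions of the field and the density. The order two cannot be lowered. For $d=2,3$ we prove that generically only finitely many states fit the data, and that the state is unique on an open set. As a consequence, for $d\geq4$ a number of two-body expectation values exceeding the number of parameters by one suffices for tomography.
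\end{abstract}

\maketitle

A Gaussian state is fixed by its one- and two-point functions. H\"ubener, Mari and Eisert \cite{HME} found a counterpart of this fact for translation invariant matrix product states (MPS) \cite{FNW,PVWC} and their continuous versions (cMPS) \cite{cMPS}. Generically, the correlation functions of order at most three determine all others. In their argument the two-point functions give the spectrum of the transfer operator and one row and column of each observable in its eigenbasis. The three-point functions supply the remaining matrix elements.

To our knowledge, three is still the lowest order known to suffice at general bond dimension. Quantum field tomography \cite{QFT} and its application to transport \cite{Haack} start from three-point functions, or from counting probabilities, which involve correlators of all orders. Other reconstruction schemes use marginals on contiguous blocks whose length grows with the bond dimension \cite{Cramer,Baumgratz,Fanizza}. The identifiability theory of quantum Markov chains starts from the full state \cite{GK,GKG}. Second-order data are known to suffice in different settings, namely for linear quantum systems, whose output is Gaussian \cite{Levitt}, and for generic pure states of four parties \cite{Wyderka}.

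Here we show that two-point functions determine generic (c)MPS of any bond dimension $d\ge4$. No blocking of sites is involved, so the result covers qubit chains with arbitrarily large $d$. The additional input is that the transfer operator and the observables are all built from one tensor, a fact that the residue formulas of Ref.\ \cite{HME} do not use. The problem then becomes nonlinear, and we solve it by a continuity argument. The general strategy, counting solutions away from a singular set of codimension two, is familiar from the global rigidity of bar frameworks \cite{GHT}.

{\it Matrix product states.}
A \emph{tensor} of bond dimension $d\geq2$ and local dimension $q\ge2$ is a tuple $A=(A_0,\dots,A_{q-1})$ of $d\times d$ matrices with $\sum_sA_s^\dagger A_s=\one$. Put
\begin{equation}
M_{st}(W)=A_s^\dagger WA_t,\qquad E=\sum_sM_{ss},\qquad \mu=1 .
\end{equation}
Then $E(\one)=\mu\one$. A density matrix $\rho$ is \emph{stationary} if $\tr[\rho E(W)]=\mu\tr[\rho W]$ for all $W$. The MPS in the thermodynamic limit assigns to $|s_1\rangle\langle t_1|\otimes\dots\otimes|s_m\rangle\langle t_m|$ the value $\tr[\rho M_{s_1t_1}\cdots M_{s_mt_m}(\one)]$. Its two-point functions at distance $n+1$ are
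\begin{equation}\label{C}
C_n=\big(\tr[\rho\,M_{st}E^nM_{s't'}(\one)]\big)_{st,s't'},\qquad n\ge0 .
\end{equation}
They contain the one-point functions. The gauge transformations $A_s\mapsto e^{i\phi}VA_sV^\dagger$, with $V$ unitary, leave the state unchanged.

{\it Continuous MPS.}
In the continuum a tensor is a pair $(Q,R)$ with $Q=-iH-R^\dagger R/2$ and $H$ Hermitian. We set $q=2$, $A_0=\one$, $A_1=R$, define $M_{st}$ as before, and put
\begin{equation}
E(W)=Q^\dagger W+WQ+R^\dagger WR,\qquad\mu=0 .
\end{equation}
The two-point functions of $\one,\Psi,\Psi^\dagger,\Psi^\dagger\Psi$ at distance $\tau>0$ are $\tr[\rho M_{st}e^{\tau E}M_{s't'}(\one)]$, and Eq.\ \eqref{C} lists their derivatives at $\tau=0^+$. The gauge transformations are $(Q,R)\mapsto(VQV^\dagger+i\phi,VRV^\dagger)$.

In both cases the tensors form a connected real algebraic manifold $\cX$, and the number of real parameters modulo the gauge is
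\begin{equation}
N=2(q-1)d^2 .
\end{equation}
A property is \emph{generic} if it holds outside a semialgebraic subset of lower dimension, and hence with probability one for a random tensor. We use the standard dimension theory of semialgebraic sets \cite{BCR}.

{\it Main result.}
We ask whether the $C_n$ fix the tensor up to the gauge. The affirmative answer is reached in three steps.
\begin{enumerate}
\item The two-point functions generically fix the spectrum of $E$.
\item They fix the tensor on an open set of weakly coupled tensors.
\item There is no wall in $\cX$ across which a second solution could appear.
\end{enumerate}
The third step is the main difficulty, and the only one that needs $d\ge4$.

{\it Data structure.}
Let $\cX_1\subset\cX$ be the open set on which $\mu$ is a simple eigenvalue of $E$. There $\rho$ is unique, and the \emph{data map}
\begin{equation}
F(A)=\big(C_0,\dots,C_{2d^2-1};\ \det(z-E)\big)
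\end{equation}
is real analytic, semialgebraic and gauge invariant. By the Cayley--Hamilton theorem, $F$ determines every $C_n$. Including the characteristic polynomial costs nothing.

\begin{lemma}\label{poles}
For generic $A$, the block Hankel matrix $(C_{m+n})_{0\le m,n<d^2}$ has rank $d^2$. Any tensor of bond dimension at most $d$ that reproduces $C_0,\dots,C_{2d^2-1}$ with some stationary state then has bond dimension $d$, lies in $\cX_1$, and has the same value of $F$.
\end{lemma}

On the lattice, fix a length $L$ such that the products of $L$ matrices $A_s$ span all matrices for some tuple. Let $\Sigma_0$ be the set of tensors for which they do not. In the continuum, let $\Sigma_0$ be the set of tensors for which $Q$ and $R$ share a proper nonzero invariant subspace. The Appendix verifies three elementary facts.
\begin{enumerate}
\item[(i)] $\Sigma_0$ is closed and has codimension at least two. Its complement lies in $\cX_1$, and the gauge group acts freely there.
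\item[(ii)] Every gauge orbit in $\cX_1$ has codimension $N$.
\item[(iii)] If $F(A^{(n)})\to F(A)$, then up to the gauge a subsequence of the $A^{(n)}$ converges in $\cX_1$.
\end{enumerate}
We call a tensor outside $\Sigma_0$ \emph{critical} if $dF$ has rank less than $N$ there.

{\it Reconstruction theorem.}
Uniqueness is meant with respect to all competitors, generic or not.

\begin{definition}\textbf{\emph{(Two-point determined)}}
A tensor $A\in\cX_1$ is two-point determined if every tensor of bond dimension at most $d$ that reproduces $C_0,\dots,C_{2d^2-1}$ with some stationary state is gauge equivalent to $A$.
\end{definition}

\begin{theorem}\label{main}\textbf{\emph{(Two-point functions determine all others)}}
Consider MPS of any local dimension $q\ge2$, or cMPS. For $d\ge4$, a generic tensor is two-point determined. For $d=2,3$, a generic tensor shares its two-point functions with only finitely many gauge orbits, and the two-point determined tensors contain a nonempty open set.
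\end{theorem}

The proof uses two further lemmas. All three are proved in the Appendix.

\begin{lemma}\label{open}
For $d\ge2$ there is a nonempty open set of tensors $A$ at which $dF$ has rank $N$ and $F^{-1}(F(A))$ is a single gauge orbit.
\end{lemma}

\begin{lemma}\label{walls}
For $d\ge4$ the critical tensors have codimension at least two in $\cX$.
\end{lemma}

\emph{Proof of Theorem \ref{main}:}
By Lemma \ref{poles} it suffices to study the fibres of $F$. Let $\Sigma$ be the union of $\Sigma_0$ and the critical tensors, and let $c$ be its codimension. By (ii), $F(\Sigma\cap\cX_1)$ has dimension at most $N-c$. Since $F$ has rank $N$ outside $\Sigma$, the set
\begin{equation}
\Sigma'=\Sigma\cup F^{-1}\big(F(\Sigma\cap\cX_1)\big)
\end{equation}
also has codimension at least $c$. It is closed by (iii). By (i), the quotient $\mathcal U$ of $\cX\setminus\Sigma'$ by the gauge group is an analytic manifold, and $F$ is an immersion on it. A fibre that meets $\mathcal U$ lies in $\mathcal U$. It is discrete and, by (iii), compact, hence finite. Lemma \ref{open} and analyticity give $c\ge1$ for all $d$. Together with the open set of Lemma \ref{open}, this proves the claims for $d=2,3$.

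For $d\ge4$ we have $c\ge2$, so $\mathcal U$ is connected. Let $x\in\mathcal U$ have the fibre $\{x=y_1,\dots,y_r\}$. By (iii), the preimage of a small ball around $F(x)$ is a disjoint union of neighbourhoods of the $y_i$. These are mapped isomorphically onto $N$-dimensional analytic submanifolds $S_1,\dots,S_r$. After shrinking the ball, each $S_i$ either equals $S_1$ or meets it in a set of lower dimension. The number $m(x)$ of indices with $S_i=S_1$ is therefore locally constant, and hence constant on $\mathcal U$. By Lemma \ref{open} it equals one. The points of $\mathcal U$ whose fibre has a second element thus form a set of measure zero. This set is semialgebraic, so it has lower dimension.\qed

{\it Example.}
Genericity cannot be dropped. Take the graph state on a qubit chain whose edges join all sites at distance at most $m$. It has bond dimension $2^m$. A product of stabilizer generators acts nontrivially on its centres and on one further site at each end. All two-site marginals are therefore maximally mixed, and they remain so if every site is rotated by the same unitary.

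Nor can the order be lowered. A one-site marginal has rank at most $d^2$. It thus has at most $q^2-1$ parameters if $q\le d^2$, and at most $2qd^2-d^4-1$ otherwise. Both numbers are smaller than $N$. In the continuum the one-point functions above give three real numbers.

{\it Applications in tomography.}
Let $d\ge4$ and let $A$ be generic. The differences between the two-point data of $A$ and those of inequivalent tensors in $\cX_1$ form a semialgebraic set of dimension at most $N$ that avoids zero. The linear maps to $\mathbb R^{N+1}$ that annihilate a given nonzero vector have codimension $N+1$. Hence
\begin{equation}
2(q-1)d^2+1
\end{equation}
generic real linear combinations of the two-point data single out $A$ in $\cX_1$ up to the gauge. Fewer than $N$ cannot do so. On the lattice these numbers are energy densities of two-body Hamiltonians.

The reconstruction is also locally stable. Where the Hankel matrix has rank $d^2$, the characteristic polynomial is a rational function of the $C_n$, and $F$ is a proper injective immersion near $A$. So every higher correlation function depends analytically on the two-point data near $A$. A small error in these data changes the tensor, modulo the gauge, by at most a proportional amount. The constant depends on $A$.

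{\it Outlook.}
Ref.\ \cite{HME} gives closed formulas, and these apply to any chosen subset of observables. Theorem \ref{main} uses the two-point functions of all the operators listed above, and it provides neither a closed formula nor an efficient algorithm. Finding either is an open problem. So is generic uniqueness for $d=2,3$, where our argument against walls has too few poles to work with.

\section{Appendix}

Throughout, $e_{kj}$ are the matrix units and $\|\cdot\|$ is the Frobenius norm. Spectral projectors are expanded by ordinary analytic perturbation theory \cite{Kato}.

\subsection{Gauge orbits and dimension counts}

We first record a fact that is used repeatedly.

\medskip\noindent
$(*)$ \emph{A nonzero holomorphic polynomial in $A$ (in the continuum, in $R$) vanishes on $\cX$ in real codimension at least two.}
\medskip

In the continuum $R$ is a free complex coordinate, so this is clear. On the lattice, $\cX$ is the real locus of the irreducible variety $\{\sum_sB_sA_s=\one\}$ under $(A,B)\mapsto(B^\dagger,A^\dagger)$. Suppose the polynomial vanishes on a connected Nash hypersurface of $\cX$. The Zariski closure of this hypersurface is an irreducible complex hypersurface and a union of fibres of $(A,B)\mapsto A$. By the reflection, it is also a union of fibres of $(A,B)\mapsto B$. Given $A$ and a generic $A'$, there is a $B$ with $\sum B_sA_s=\sum B_sA'_s=\one$, because $qd\ge2d$. The hypersurface would then contain the fibres over all generic $A'$, which is absurd.

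(i) On the lattice the codimension bound follows from $(*)$. In the continuum, invariance of a fixed $r$-dimensional subspace imposes $4r(d-r)$ real conditions on $(H,R)$, while the subspace has $2r(d-r)$ parameters. Outside $\Sigma_0$ the channel or semigroup is irreducible, so $\mu$ is simple \cite{Sanz,Evans}. The action is free there, modulo scalar $V$, by the spanning property or by Schur's lemma.

(ii) An infinitesimal gauge transformation $(K,\phi)$ that fixes the tensor satisfies $(E-\mu)K=-i\phi\one$. Pairing with $\rho$ gives $\phi=0$, and then $K$ is scalar.

(iii) On the lattice $\cX$ is compact. In the continuum $\tr E=-d\|R^\circ\|^2$, where $R^\circ$ is the traceless part of $R$. Together with $\tr[\rho R]$ this bounds $R$. Then $E$ differs from the normal operator $i[H,\cdot\,]$ by a bounded amount, so the spectrum of $E$ bounds the traceless part of $H$. The limit has the characteristic polynomial of $A$, so it lies in $\cX_1$.

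\subsection{Weak coupling: Lemmas \ref{poles} and \ref{open}}

We use the weak coupling regime of Davies \cite{Davies}. Let $H=\mathrm{diag}(h_j)$ with $h_1=0$, and let $R_1,\dots,R_{q-1}$ be matrices. On the lattice put $U=e^{-iH}$ and
\begin{equation}\label{weak}
A_0=U\Big(\one-\eps^2\sum_iR_i^\dagger R_i\Big)^{1/2},\qquad A_i=\eps UR_i\quad(i\geq1).
\end{equation}
In the continuum take the Hamiltonian $H$ and the matrix $\eps R_1$. From now on in this subsection, $R$ means $R_1$. We work near a point at which $h_2,\dots,h_d,2\pi$ are linearly independent over $\mathbb Q$.

For $k\ne j$, $E$ has a simple eigenvalue near $e^{i(h_k-h_j)}$, respectively $i(h_k-h_j)$. On diagonal matrices, $(E-\mu)/\eps^2$ reduces to the Markov generator with rates $\sum_i|(R_i)_{jk}|^2$ from $k$ to $j$. If this generator is irreducible, $\rho$ is analytic in $\eps$ and tends to its stationary distribution $p$. Divide each component of the residue of $\sum_nC_nz^{-n-1}$ at the pole $(k,j)$ by its leading power of $\eps$, and on the lattice also by the eigenvalue. At $\eps=0$ the result contains $v\otimes u$, where
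\begin{equation}\label{uvweak}
u=\big((R_i)_{kj},\ (R_i^\dagger)_{kj},\ (R_i^\dagger R_{i'})_{kj}\big)_{i,i'},\qquad v=\big(p_kR_{jk},\ p_j\overline{R_{kj}}\big).
\end{equation}
The rescaled one-point functions tend to $\tr[pR_i]$ and $\tr[pR_i^\dagger R_i]$.

\emph{Proof of Lemma \ref{poles}:}
Take $R_i=0$ for $i\geq2$. Take $R$ real symmetric with nonzero off-diagonal entries, such that the Markov generator has simple spectrum. Let $\varphi_a$ be its orthonormal eigenvectors. The residues \eqref{uvweak} are nonzero. The residues at the remaining $d$ eigenvalues have a component with leading term $\eps^2(\sum_j\varphi_a(j)R_{jj})^2/d$, which is nonzero for a generic diagonal. For small $\eps$ there are thus $d^2$ distinct poles, and the Hankel rank is $d^2$. By analyticity this holds generically.

Two sequences that obey linear recurrences of order at most $d^2$ and agree in $2d^2$ initial terms agree throughout. A realization of a sequence of Hankel rank $d^2$ has dimension at least $d^2$, and those of dimension $d^2$ are similar \cite{Kalman}. This gives the second claim.\qed

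\emph{Proof of Lemma \ref{open}:}
Choose the base point
\begin{equation}
R_{kj}=f_k/f_j,\qquad f=(\Gamma,1,\dots,1),\qquad R_i=0\quad(i\ge2),
\end{equation}
with $\Gamma$ large. Detailed balance gives $p_j\propto f_j^4$. Fix the remaining gauge by requiring $R_{1j}$ to be real for $j\geq2$. On this $N$-dimensional slice, let $\Phi_\eps$ consist of the poles $(k,j)$, their rescaled residues and the rescaled one-point functions. It is analytic also at $\eps=0$, and for $\eps>0$ it is a function of $F$.

\emph{The differential of $\Phi_0$ is injective.} Consider a vector in its kernel. The poles give $\delta H=0$. The residues give $\delta u=D_{kj}u$ and $\delta v=-D_{kj}v$ with scalars $D_{kj}$. For $i\ge2$, the entries $(R_i)_{kj}$ and $(R^\dagger R_i)_{kj}$ of $u$ force $\delta R_i=0$. Further, $\delta R_{kj}=D_{kj}R_{kj}$, $D_{jk}=\overline{D_{kj}}$ and $\delta p_k/p_k=-2\,\mathrm{Re}\,D_{kj}$. Hence $\delta p=0$ and $D_{kj}$ is imaginary. Put $D_{jj}=\delta R_{jj}$ and $\chi_j=\sum_lf_l^2D_{lj}$. The entry $(R^\dagger R)_{kj}$ gives
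\begin{equation}
\|f\|^2D_{kj}=\overline{\chi_k}+\chi_j\qquad(k\ne j).
\end{equation}
The slice condition $D_{1j}=0$ makes $\mathrm{Im}\,\chi_j$ constant, so $D_{kj}=0$ for all $k\neq j$. Then $\chi_j=f_j^2D_{jj}$, and $\chi_j=-\overline{\chi_1}$ for $j\ge2$. Finally, $\delta\tr[pR]=0$ reads $\Gamma^2\chi_1=(d-1)\overline{\chi_1}$, so $\chi=0$. It follows that $\Phi_\eps$ is an injective immersion on a fixed neighbourhood of the base point, for all small $\eps$.

\emph{Every competitor approaches the base point.} Let $\eps\to0$ along a sequence of slice points that tend to the base point. Let $A'$ be tensors with the same values of $F$. We pass to subsequences freely.

On the lattice $|\det E'|\to1$. A channel with determinant of modulus one is a unitary conjugation \cite{WolfCirac}, so the limits of the $A'_s$ are multiples of one unitary. The one-point functions then force $A'_i\to0$ for $i\geq1$. By polar decomposition, $A'$ has the form \eqref{weak} with some $U'$ and $R'_i$. With $\eta=\eps\max_i\|R'_i\|$ we have
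\begin{equation}\label{logdet}
\log\det E'=-d\,\eps^2\sum_i\|R_i'^{\circ}\|^2+O(\eta^4).
\end{equation}
The left side is $O(\eps^2)$, and $\tr[\rho'\eps R'_i]=O(\eps)+O(\eta^3)$. Hence $\eta=O(\eps)+O(\eta^2)$, so $\eta=O(\eps)$. In the continuum the same bound follows as in (iii), with $\tr E'$ in place of $\log\det E'$. We may thus assume that $H'$ is diagonal and that $H'$, $R'_i$ and $\rho'$ converge.

In the limit, the differences $h'_k-h'_j$ are the differences $h_k-h_j$, on the lattice modulo $2\pi$. So the $h'_j-h'_1$ are $d-1$ numbers of the form $h_k-h_l$ whose mutual differences again have this form. By linear independence, any two of them share $k$ or share $l$, and therefore all of them share the same one. Up to a shift and a relabelling, $h'=h$ or $h'=-h$. For $d=2$ the second case is a relabelling of the first. The limit $p'$ of $\rho'$ is diagonal, and Eq.\ \eqref{uvweak} applies to the competitor as well.

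Suppose $h'=h$. Then $u'=D_{kj}u$ and $v'=v/D_{kj}$. This gives $R'_{kj}=D_{kj}R_{kj}$, $D_{jk}=\overline{D_{kj}}$ and $p'_k|D_{kj}|^2=p_k$. Hence $p'=p$ and $|D_{kj}|=1$. The one-point functions now give $R'_i=0$ for $i\geq2$ and
\begin{equation}\label{CS}
\sum_jp'_jR'_{jj}=1=\sum_jp'_j|R'_{jj}|^2 ,
\end{equation}
so $R'_{jj}=1$. With $D_{jj}=1$, the entry $(R^\dagger R)_{kj}$ gives $\sum_lf_l^2D_{kl}D_{lj}=\|f\|^2D_{kj}$. This is the case of equality in the triangle inequality, so $D_{kl}D_{lj}=D_{kj}$. Thus $R'$ is conjugate to $R$ by a diagonal unitary.

Suppose $h'=-h$ and $d\ge3$. Now the pole $(j,k)$ of the competitor matches the pole $(k,j)$. This gives $R'_{jk}=D_{kj}R_{kj}$ and $|D_{kj}|^2=p_k/p'_j=p_j/p'_k$, whence $|D_{kj}|^2=p_kp_j\sum_lp_l^{-1}$. Since $p'_k|R'_{jk}|^2=p_jR_{kj}^2$, Eq.\ \eqref{CS} holds again, and $R'_i=0$ for $i\geq2$. Equation \eqref{logdet}, or $\tr E'$, then requires
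\begin{equation}
\sum_{k\ne j}|D_{kj}|^2R_{kj}^2=\sum_{k\ne j}R_{kj}^2 .
\end{equation}
As $\Gamma\to\infty$ we have $|D_{1j}|^2\to d-1$. The left side is then at least $((d-1)^2-o(1))\Gamma^2$, while the right side is $(d-1+o(1))\Gamma^2$. This case is therefore impossible for large $\Gamma$.

So the competitor eventually lies, up to the gauge, in the neighbourhood on which $\Phi_\eps$ is injective. Uniqueness follows for all small $\eps$ and all slice points near the base point. For fixed $\eps$ their orbits fill an open set.\qed

\subsection{Absence of walls: Lemma \ref{walls}}

A wall would extend to a complex hypersurface. Such a hypersurface must come close to the diagonal tensors, where the data can be computed. We show that it cannot. Let $d\ge4$.

{\it Step 1: Complexification.}
Replace the $A_s^\dagger$ by independent matrices $B_s$. On the lattice, take as coordinates an invertible $A_0$, the $A_i$ and $B_i$ with $i\ge1$, and a number $\mu$. Determine $B_0$ from $\sum_sB_sA_s=\mu\one$. In the continuum, take coordinates $Q,R,S$ and put $A=(\one,R,Q)$, $B=(\one,S,-Q-SR)$ and $\mu=0$.

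The $(k,j)$ entries of the tuples are vectors $A_{kj}$ and $B_{kj}$. Pair vectors by $b\cdot a=\sum_sb^sa^s$ on the lattice and by $b\cdot a=b^0a^2+b^1a^1+b^2a^0$ in the continuum. In both cases
\begin{equation}
E(W)_{kj}=\sum_{m,l}(B_{km}\cdot A_{lj})W_{ml},\qquad M_{st}(W)=B_sWA_t,\qquad E(\one)=\mu\one .
\end{equation}
Write $[a,\tilde a]=a^0\tilde a^1-a^1\tilde a^0$. In the continuum, $s,t\in\{0,1\}$ and the zeroth components are never varied. The last component is there ignored in tensor products and in statements about linear independence.

Let $\rho\neq0$ satisfy $\tr[\rho(E-\mu)(\cdot)]=0$, and let $\eta=\one$ denote the right eigenvector. Consider first-order variations of $(A,B,\eta,\rho)$ that preserve both eigenvalue equations at fixed $\mu$, the characteristic polynomial of $E$, and all $\tr[\rho M_{st}E^nM_{s't'}(\eta)]$. Among them are the \emph{gauge variations}
\begin{equation}\label{gauge}
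\delta A=[K,A]+cA,\qquad\delta B=[K',B]-cB,\qquad\delta\eta=K'-K,\qquad\delta\rho=K\rho-\rho K' .
\end{equation}
In the continuum, the terms with $c$ instead add $\pm c\one$ to the last components. Call a point \emph{flexible} if, for some $\rho$, it has a further such variation. By Chevalley's theorem the flexible points form a constructible set.

Critical tensors are flexible. Indeed, if a tangent vector of $\cX$ has $\delta A$ of the form \eqref{gauge}, the normalization gives $(E-\mu)(K+K^\dagger)=-2\,\mathrm{Re}\,c\,\one$. As in (ii), the vector is then tangent to the real gauge orbit.

Call $(B_i,\mu)$ on the lattice, and $(Q,S)$ in the continuum, the \emph{scaling variables}. Multiplying them by a nonzero constant rescales $E$ and each $M_{st}$, so it preserves flexibility.

Suppose that the critical tensors have codimension at most one. By $(*)$ we may ignore those with $\det A_0=0$. Take the Zariski closure of their rescalings, and a component of it that contains a part of the critical set of codimension at most one. This component is the zero set of a polynomial $P$, where $P=0$ is allowed. If $P\neq0$, it is homogeneous in the scaling variables, and its degree in them is positive by $(*)$. Flexible points, with $\mu\ne0$ on the lattice, are dense in $\{P=0\}$.

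{\it Step 2: The diagonal limit.}
Multiply all off-diagonal coordinates by $\eps$. On the lattice, also set the diagonal entries of $A_s$ and $B_s$ to zero for $s\ge2$. This gives
\begin{equation}\label{near}
A=\mathrm{diag}(a_j)+\eps X,\qquad B=\mathrm{diag}(b_j)+\eps Y
\end{equation}
with off-diagonal $X$ and $Y$. We call the $a_j,b_j$ \emph{levels} and the $X_{kj},Y_{kj}$ \emph{amplitudes}. At $\eps=0$ they obey
\begin{equation}
b_j\cdot a_j=\mu,\qquad b_k\cdot X_{kj}+Y_{kj}\cdot a_j=0 .
\end{equation}
Expand $P=\eps^e(P_0+O(\eps))$. Let $h$ be an irreducible factor of $P_0$ of positive degree in the scaling variables. If $P$ vanishes on the whole family, let $h$ be any scaling variable. By Hurwitz's theorem and the density above, every zero of $h$ is a limit of flexible points. That is, there are flexible points of the form \eqref{near}, with $\eps\to0$, whose levels and amplitudes converge to it. We will find a zero of $h$ for which this is impossible.

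At $\eps=0$, $E$ has the eigenvalue $z_{kj}=b_k\cdot a_j$ on $e_{kj}$. Put $t_k=b_k^1$, and in the continuum write $a_j=(1,r_j,\kappa_j)$. Then
\begin{equation}\label{z}
z_{kj}=\frac{\mu a_j^0+t_k[a_k,a_j]}{a_k^0}\quad\text{(lattice)},\qquad z_{kj}=\kappa_j-\kappa_k+t_k[a_k,a_j]\quad\text{(continuum)}.
\end{equation}
On $\{h=0\}$ the $a_j$, respectively the $r_j$, are generic. There are three cases.
\begin{enumerate}
\item[(I)] $h$ involves an amplitude. We fix generic levels. The zeros of $h$ then contain a hypersurface of amplitudes, so we may avoid any set of amplitudes of codimension two.
\item[(II)] $h$ involves no amplitude, but involves some $t_n$. We take a generic zero. All coordinates other than $t_n$ are generic.
\item[(III)] $h$ involves no amplitude and no $t_k$. We take a generic zero. On the lattice, homogeneity gives $h\propto\mu$.
\end{enumerate}
Call a pole $(k,j)$, $k\ne j$, \emph{regular} if $z_{kj}\ne\mu$ and, on the lattice, $z_{kj}\ne0$. Call it \emph{clean} if moreover $z_{kj}$ differs from all other $z_{ml}$. By Eq.\ \eqref{z}, all poles are clean in cases (I) and (III).

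In case (II) at most one coincidence occurs, and it involves a pole in row $n$. To see this, regard the coincidences as linear forms in the scaling variables. Those involving one row are $b_k\cdot(a_j-a_l)$ and, on the lattice, $b_k\cdot a_j$. In those involving two rows, $z_{kj}-z_{ml}$, the ratio of the coefficients of $t_k$ and $t_m$ determines $j$ and $l$. For generic $a_j$, no two of these forms are proportional.

When a coincidence occurs, the $b_k$ are pairwise independent. On the lattice this holds because $[b_k,b_m][a_k,a_m]=\mu^2-z_{km}z_{mk}$ has no linear factor in the scaling variables. In the continuum it holds because every form above involves the $\kappa_j$, whereas $[b_k,b_m]=t_m-t_k$ does not.

Conjugating $A$ and $B$ simultaneously by $\one+\eps K$ shifts $X_{kj}$ by a multiple of $a_j-a_k$. We use this to arrange that in the limit
\begin{equation}\label{canon}
b_k\cdot X_{kj}=0=Y_{kj}\cdot a_j\qquad\text{whenever }z_{kj}\ne\mu .
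\end{equation}
Apart from these constraints the amplitudes are independent. If $z_{kj}=\mu$ with $k\ne j$, we call $(k,j)$ the \emph{slow pole}. There is at most one. It occurs only in case (II), where the amplitudes are generic, so that $b_k\cdot X_{kj}\ne0$ and $b_k\cdot X_{jk}\ne0$.

{\it Step 3: The stationary vector.}
Normalize $\|\rho\|=1$ and pass to a convergent subsequence. The equation $\tr[\rho(E-\mu)e_{kj}]=0$ gives $\rho_{jk}=O(\eps)$ whenever $z_{kj}\ne\mu$. For the slow pole, the equation for $e_{kk}$ gives $\eps(b_k\cdot X_{kj})\rho_{jk}=O(\eps^2)$, with the same conclusion. So $\rho\to\mathrm{diag}(p)$ with $p\neq0$.

Divide the equation for $e_{ll}$ by $\eps^2$, and use $b_l\cdot a_l-\mu=-\eps^2\sum_mY_{lm}\cdot X_{ml}$. For every $l$ that is not an index of the slow pole, this gives
\begin{equation}\label{markov}
\sum_{m\neq l}(w_{lm}p_m-w_{ml}p_l)=0,\qquad w_{lm}=Y_{ml}\cdot X_{lm}.
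\end{equation}
For the slow pole $(k,j)$, the equation for $e_{kj}$ adds $p_k\,b_k\cdot X_{jk}+p_j\,Y_{jk}\cdot a_j=0$.

The rates $w_{lm}$ are nonzero bilinear forms in disjoint sets of variables, with one exception. On the lattice with $q=2$ they carry a factor $\mu$, which vanishes in case (III). This factor can be divided out, as follows. Let $\cP_0$ be the spectral projector of $E$ for the eigenvalues that tend to $\mu$. At $\mu=0$ we have $E(W)=B_1[W,A_1A_0^{-1}]A_0$, whose kernel has dimension at least $d=\mathrm{rank}\,\cP_0$. The analytic operator $(E-\mu)\cP_0$, which is $O(\eps^2)$, is therefore divisible by $\mu\eps^2$. Since $\mu\ne0$ along our sequence, Eq.\ \eqref{markov} holds with the rates $w_{lm}/\mu$, which are nonzero forms.

We can now choose the zero of $h$ such that the following holds.

\medskip\noindent
$(**)$ \emph{At most one of the $p_j$, $X_{kj}$, $Y_{kj}$ vanishes, and in cases (II) and (III) none does.}
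\medskip

For generic amplitudes, $p$ is unique up to scale and has no zero entry. This is seen by specializing to positive rates, and to $p_k=p_j$ for a slow pole. It remains true generically on the locus where one amplitude vanishes, since the chain stays irreducible. In case (I), suppose $p$ has two zero entries. Then the other $d-2$ columns of the Markov generator are dependent. Their entries form a free $(d-1)\times(d-2)$ matrix, so this has codimension two in the rates. The map from amplitudes to rates has equidimensional fibres, so it has codimension two in the amplitudes. Two vanishing amplitudes also have codimension at least two. This proves $(**)$.

{\it Step 4: The spectrum.}
At each flexible point of the sequence, choose a variation
\begin{equation}
(\delta A,\delta B,\delta\eta,\delta\rho)=(\eps\alpha,\eps\beta,\lambda,\sigma)
\end{equation}
such that $(\alpha,\beta,\lambda,\sigma)$ is a unit vector orthogonal to all gauge variations. Pass to the limit. We will show that the limit vector is a limit of gauge variations, which is a contradiction. We may subtract such limits along the way.

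Write $\alpha_j=\alpha_{jj}$, $\beta_k=\beta_{kk}$ and
\begin{equation}
\zeta_{kj}=\beta_k\cdot a_j+b_k\cdot\alpha_j .
\end{equation}
If $z_{kj}$ is a simple eigenvalue in the limit, the corresponding eigenvalue of $E$ varies by $\eps\zeta_{kj}+O(\eps^2)$. Hence $\zeta_{kj}=0$. Next consider $(E-\mu)\lambda+\delta E(\one)=0$. Its off-diagonal entries show that $\lambda_{kj}=O(\eps)$ except at the slow pole. Its diagonal entries give $\zeta_{ll}=0$ unless $l$ is an index of the slow pole.

So $\zeta$ can be nonzero only if a coincidence occurs, and it is then supported in two rows and two columns. On the other hand, $\sum_{kj}\omega_k\omega'_j\zeta_{kj}=0$ whenever $\sum\omega_kb_k=0$ and $\sum\omega'_ja_j=0$. The $a_j$ and $b_k$ are pairwise independent vectors in $\mathbb C^2$, and $d\geq4$. Therefore $\omega$ and $\omega'$ can be prescribed arbitrarily on any two indices, and $\zeta=0$.

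For a slow pole $(k,j)$, the $(k,k)$ entries of the two varied eigenvalue equations read
\begin{equation}
(b_k\cdot X_{jk})\lambda_{kj}+\zeta_{kk}=0,\qquad(b_k\cdot X_{kj})\sigma_{jk}+p_k\zeta_{kk}=0 .
\end{equation}
The other off-diagonal entries of $\sigma$ are $O(\eps)$, as for $\lambda$. Hence $\lambda$ and $\sigma$ are diagonal in all cases. A diagonal $K'$ in Eq.\ \eqref{gauge} now makes $\lambda=0$.

{\it Step 5: Residues at leading order.}
Write $\eta=\cP_0\hat\eta$, where $\hat\eta$ is supported on the $e_{kj}$ with $z_{kj}=\mu$, and parametrize $\rho$ in the same way. These parameters and their variations tend to $\one$, $p$, $0$ and $\sigma$. Let $\cP$ be the spectral projector for the eigenvalues near a regular $z_{kj}$. The matrix
\begin{equation}
\mathcal R=\big(\tr[\rho M_{st}\cP M_{s't'}(\eta)]\big)
\end{equation}
is analytic in $\eps$, the levels, the amplitudes and these parameters. It is a contour integral of $\sum_nC_nz^{-n-1}$, so its variation vanishes.

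For a clean pole, $\cP$ has rank one, and $\mathcal R=v\otimes u$ with $u_{st}=(\cP M_{st}(\eta))_{kj}$. First-order perturbation theory gives
\begin{equation}\label{uv}
u/\eps\to b_k\otimes X_{kj}^\sharp+Y_{kj}^\flat\otimes a_j,\qquad v/\eps\to p_k\,b_k\otimes X_{jk}^\sharp+p_j\,Y_{jk}^\flat\otimes a_j ,
\end{equation}
where
\begin{equation}
X^\sharp=X-\frac{b_k\cdot X}{z_{kj}-\mu}(a_j-a_k),\qquad Y^\flat=Y-\frac{Y\cdot a_j}{z_{kj}-\mu}(b_k-b_j).
\end{equation}
The variations of $u/\eps$ and $v/\eps$ tend to the derivatives of these expressions in $X$, $Y$ and $p$, because the levels vary only at order $\eps$. Both limits lie in
\begin{equation}
\Pi_{kj}=\{b_k\otimes x+y\otimes a_j:\ b_k\cdot x=0=y\cdot a_j\}.
\end{equation}
For a regular pole, $x$ and $y$ are determined by the element of $\Pi_{kj}$. By $(**)$ both limits are nonzero. Hence
\begin{equation}\label{D}
\delta u=D_{kj}u,\qquad\delta v=-D_{kj}v
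\end{equation}
with a convergent scalar $D_{kj}$.

The limiting form of Eq.\ \eqref{D} also holds if $z_{kj}=z_{ml}$ for two regular poles. Then $\mathcal R/\eps^2\to v\otimes u+v'\otimes u'$, where the four vectors now denote the limits \eqref{uv}. For generic amplitudes $u\notin\Pi_{ml}$ and $u'\notin\Pi_{kj}$. Indeed, a generic $b_k\otimes x$ lies outside $\Pi_{ml}$ if $k\ne m$, and a generic $y\otimes a_j$ does if $j\ne l$. Moreover, $v$ and $v'$ are generically independent. Otherwise the rescaling $(X,Y)\mapsto(sX,Y/s)$, which fixes $p$, would make their two summands separately parallel, forcing $k=m$ and $j=l$. The vanishing variation thus puts $\delta u$ and $\delta u'$ in the span of $u$ and $u'$. Since $\delta u\in\Pi_{kj}$ and $\delta u'\in\Pi_{ml}$, Eq.\ \eqref{D} follows.

Let $\equiv$ denote equality modulo $a_j-a_k$, respectively $b_j-b_k$. For each regular pole, Eq.\ \eqref{D} says
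\begin{align}
\alpha_{kj}&\equiv D_{kj}X_{kj},&\beta_{kj}&\equiv D_{kj}Y_{kj},\label{left}\\
\sigma_{kk}X_{jk}+p_k\alpha_{jk}&\equiv-D_{kj}p_kX_{jk},&\sigma_{jj}Y_{jk}+p_j\beta_{jk}&\equiv-D_{kj}p_jY_{jk}.\label{right}
\end{align}
If $(k,j)$ and $(j,k)$ are both regular, these equations and $(**)$ give $\sigma_{kk}=-(D_{kj}+D_{jk})p_k$. Hence there is one number $\gamma$ with
\begin{equation}\label{anti}
\sigma=-\gamma\,\mathrm{diag}(p),\qquad D_{kj}+D_{jk}=\gamma .
\end{equation}
If a pole $(k,j)$ is not regular, define $D_{kj}=\gamma-D_{jk}$. Equation \eqref{right} for the pole $(j,k)$ then yields Eq.\ \eqref{left} for $(k,j)$. Finally, off-diagonal $K$ and $K'$ of order $\eps$ turn all congruences in Eq.\ \eqref{left} into equalities.

{\it Step 6: Residues at the next order.}
For a clean pole, let $\nu$ be the projection onto $(\mathbb C^q/b_k)\otimes(\mathbb C^q/a_j)$, trivialized analytically in the levels. For $q=2$ we take $\nu(b\otimes a)=[b_k,b][a_j,a]$. If $B$ is diagonal, $E$ preserves rows, so $u\in b_k\otimes\mathbb C^q$. Likewise $u\in\mathbb C^q\otimes a_j$ if $A$ is diagonal. Hence every term in the expansion of $\nu(u)$ contains both an $X$ and a $Y$, and
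\begin{equation}
\nu(u)/\eps^2\to\sum_{l\ne k,j}T_{klj},
\end{equation}
where $T_{klj}$ is bilinear in $Y=Y_{kl}$ and $X=X_{lj}$. If these two amplitudes obey Eq.\ \eqref{canon}, the four ways of passing from $e_{ll}$ to $e_{kj}$ give
\begin{equation}\label{T}
T_{klj}=\nu\Big(Y\otimes X+\frac{Y\cdot a_j}{z_{kj}-z_{lj}}\,b_l\otimes X+\frac{b_k\cdot X}{z_{kj}-z_{kl}}\,Y\otimes a_l+\frac{Y\cdot X}{z_{kj}-\mu}\,b_l\otimes a_l\Big).
\end{equation}

Apply $\nu$ to the exact identity $\delta u=D_{kj}u$. Take into account that $\nu$ varies with the levels, and divide by $\eps^2$. For each clean pole we obtain
\begin{equation}\label{S}
\nu\big(\beta_k\otimes X_{kj}+Y_{kj}\otimes\alpha_j\big)+\sum_{l\ne k,j}\theta_{klj}T_{klj}=0,\qquad\theta_{klj}=D_{kl}+D_{lj}-D_{kj}.
\end{equation}

We need to know that $T_{klj}$ does not vanish. For $q=2$ it is the product of the two amplitudes with a coefficient $c_{klj}$, and this coefficient depends on no $t$ other than $t_k$ and $t_l$. On the lattice at $\mu=0$, take $X=(-b_l^1,b_l^0)$ and $Y=(-a_l^1,a_l^0)$. Using $[b_k,b_l][a_j,a_l]=\mu z_{kj}-z_{kl}z_{lj}$, Eq.\ \eqref{T} gives
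\begin{equation}
c_{klj}=\frac{z_{kl}z_{lj}\,(z_{kj}^2-z_{kl}z_{lj})}{(z_{kj}-z_{kl})(z_{kj}-z_{lj})},
\end{equation}
which is not identically zero. In the continuum with $X^1=Y^1=1$ and $t_k=t_l$, it gives $c_{klj}=1$. Thus $c_{klj}\ne0$ in cases (I) and (III), and in case (II) whenever $k,l\ne n$.

{\it Step 7: The linear system.}
Regard Eq.\ \eqref{S}, together with $\zeta=0$ and $D_{kj}+D_{jk}=\gamma$, as a linear system for $D$, $\gamma$, $\alpha_j$ and $\beta_k$. Call a solution \emph{trivial} if $\gamma=0$, $D_{kj}=\phi_k-\phi_j$, and the $\alpha_j,\beta_k$ come from the constant $c$ in Eq.\ \eqref{gauge}. For a trivial solution, our limit vector is the limit of gauge variations with $K=K'=\mathrm{diag}(\phi)$ and $c=O(\eps)$. This is the contradiction we want.

The coefficients of the system are polynomial in the amplitudes. The amplitudes that admit a nontrivial solution form a closed cone $\mathcal B$. It remains to show that $\mathcal B$ is a proper subset in cases (II) and (III), and that it has codimension at least two in case (I). Both statements can be checked on any linear subspace of amplitudes. For the second, note that a cone of codimension at most one meets every subspace in codimension at most one.

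If $q\ge3$, restrict to amplitudes with only the components $0$ and $1$. The system splits into the system for $q=2$ and equations for the components $s\ge2$ of $\alpha_j$ and $\beta_k$. These components of $\beta_k$ vanish as soon as $X_{kj}\ne0$ for one clean pole in row $k$. Those of $\alpha_j$ vanish as soon as $Y_{kj}\ne0$ for one clean pole in column $j$. Every row and column contains a clean pole, and in case (I) it contains at least three. So we may assume $q=2$.

The condition $\zeta=0$ means the following. On the lattice, $\alpha_j=\xi a_j$ and $\beta_k=-\xi^Tb_k$ for one $2\times2$ matrix $\xi$. In the continuum, $\delta r_j=\xi_0+\xi_1r_j$ and $\delta t_k=\xi_2-\xi_1t_k$, and these fix the last components up to $c$. In both cases the variation of the levels is trivial as soon as
\begin{equation}\label{four}
[a_j,\alpha_j]=0\ \text{ for three indices }j,\qquad[b_k,\beta_k]=0\ \text{ for one index }k .
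\end{equation}

Choose an index $o$, and restrict to the \emph{star} subspace, on which only the amplitudes in row $o$ and column $o$ are nonzero. For a clean pole in that row or column, all $T_{klj}$ vanish. Equation \eqref{S} then becomes
\begin{equation}\label{star}
[b_k,\beta_k]\,[a_j,X_{kj}]+[b_k,Y_{kj}]\,[a_j,\alpha_j]=0 .
\end{equation}
Here $[a_j,X_{kj}]$ and $[b_k,Y_{kj}]$ are free variables, by regularity, and they occur in no other equation of this type. Take two clean poles in row $o$ and two in column $o$. For suitable amplitudes their equations are exactly \eqref{four}. So for generic amplitudes, these four equations make the variation of the levels trivial. Once that is so, each clean pole $(k,j)$ with $k,j\ne o$ gives
\begin{equation}\label{offstar}
\theta_{koj}\,T_{koj}=0 .
\end{equation}
Note that $\theta_{koj}+\theta_{jok}=\gamma$. Suppose $\theta$ vanishes in at least one orientation for every pair $\{k,j\}$ that avoids $o$, and in both orientations for one pair. Then $\gamma=0$ and $D_{kj}=D_{ko}-D_{jo}$, so the solution is trivial.

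In case (II), at most one unclean pole lies outside row $n$. Choose $o\ne n$ to be its row, if it exists. Row $o$ then contains at least $d-2\ge2$ clean poles. For the $d-2\geq2$ indices $k\notin\{o,n\}$, every pole in row $k$ is clean and $c_{koj}\ne0$. For generic star amplitudes, Eq.\ \eqref{star} therefore makes the variation of the levels trivial. Equation \eqref{offstar} gives $\theta_{koj}=0$ for all these $k$ and all $j\neq k,o$. This covers every pair in one orientation, and the pairs that avoid $n$ in both. The solution is trivial. Case (III) is the same, with any two distinct indices as $o$ and $n$.

In case (I) all poles are clean. If the equation \eqref{star} of any one pole is omitted, two poles remain in row $o$ and two in column $o$. So for each pole, the equations for the levels have a nonzero maximal minor that does not involve the amplitudes of that pole. These minors have no common factor. Outside a set of codimension two, the variation of the levels is therefore trivial, and at most one star amplitude vanishes. A vanishing amplitude joins $o$ to a single index $n$, and it removes only one orientation of each pair containing $n$ from Eq.\ \eqref{offstar}. Since $d\ge4$, some pair avoids both $o$ and $n$. The solution is again trivial.

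In every case, then, $h$ has a zero that is not a limit of flexible points. This contradicts Step 2 and proves Lemma \ref{walls}.\qed

\end{document}
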